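# Variances and Gaussian limit laws for random suffix trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every memoryless source, we prove a joint central limit theorem for the size, the path length and the number of branching nodes of a random suffix tree. We also prove a central limit theorem for the number of distinct substrings of a random word, and we give an asymptotic formula for all these variances.

Suffix trees and independent tries have asymptotically equal means, but their fluctuations differ. For a biased source, the path length has variance of order $n\log^2 n$, and for almost every source it remains positively correlated with the size. The variance of the size is linear for almost every source and superlinear for a residual set of sources. We find the Diophantine threshold between these two cases.

## 1. Introduction

Let $(X_i)_{i\in\mathbb Z}$ be independent letters from an alphabet $\Sigma$ of finite size $d\ge2$, with $\mathbb P(X_i=a)=p_a>0$. The *suffix tree* is the trie of the $n$ strings $X_iX_{i+1}\cdots$, $1\le i\le n$. For a word $w$, possibly empty, let $P(w)$ be its probability and $N_w$ the number of these strings that begin with $w$. We study:

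- the size $S_n=\sum_w\mathbf 1\{N_w\ge2\}$;
- the external path length $K_n=\sum_wN_w\mathbf 1\{N_w\ge2\}$;
- the number $I_n$ of nodes with at least two children, which is the size of the compact suffix tree (it equals $n-1$ if $d=2$);
- the number $D_n$ of distinct nonempty substrings of $X_1\cdots X_n$.

### Previous results

For tries built from *independent* strings, variances and Gaussian limits are well understood [JR, FHZ, Ja]. Fuchs and Hwang [FH] found the joint law of size and path length. The two are asymptotically independent for biased bits, and have correlation about $0.927$ for fair bits. These proofs use the conditional independence of subtrees, which fails for suffix trees.

For suffix trees, the means are known. See Blumer, Ehrenfeucht and Haussler [BEH], Jacquet and Szpankowski [JS94], Fayolle [Fa], and, for $D_n$, Janson, Lonardi and Szpankowski [JLS]. Means for Markov sources are in [FW, JS16], and the limit law of the depth of one leaf is in [JS94].

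The closest second-moment result is the extended abstract of Gaither and Ward [GW], on the number of nodes at a single level for biased bits. To my knowledge, neither variance asymptotics nor a limit law was known for any of $S_n,K_n,I_n,D_n$. Godbole [Go] recently asked for an estimate of $\operatorname{Var}D_n$.

### New results

Let $\mathbf F_n=(S_n,K_n)$ if $d=2$, and $\mathbf F_n=(S_n,K_n,I_n)$ if $d\ge3$. Let $\mathbf V_n$ be its covariance matrix.

**Theorem 1.** *For every source there is $c>0$ such that the smallest eigenvalue of $\mathbf V_n$ is at least $cn$ for large $n$, and*
$$\mathbf V_n^{-1/2}(\mathbf F_n-\mathbb E\mathbf F_n)\xrightarrow{\ d\ }\mathcal N(0,\mathrm{Id}).$$
*After standardization, $D_n$ and every nonzero linear combination of the coordinates of $\mathbf F_n$ are within Wasserstein distance $(\log n)^{O(1)}/\sqrt n$ of $\mathcal N(0,1)$.*

To describe the variances, put
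$$\eta_a=-\log p_a,\qquad h=\sum_a p_a\eta_a,\qquad v=\sum_a p_a(\eta_a-h)^2,\qquad \phi(t)=\sum_a p_a^{1+it}.$$
The source is *lattice* if all $\eta_a$ lie in $\tau\mathbb Z$ for some $\tau>0$, which we take maximal. A *fluctuation* is a continuous $\tau$-periodic function in the lattice case, and a constant otherwise. For a nonlattice source let
$$\beta=\limsup_{t\to\infty}\frac1t\log\frac1{|1-\phi(t)|},\qquad 
\mathcal J=\int_0^\infty\frac{t}{\sinh\pi t}\left(\frac{1-|\phi(t)|^2}{|1-\phi(t)|^2}\right)^2dt .$$
A source is *tame* if it is lattice or $\beta<\pi$.

Let $\sum^*$ run over quadruples of words $(w_1,w_1',w_2,w_2')$ in which at least one of $w_1,w_1'$ and at least one of $w_2,w_2'$ is empty. With $s=P(w_1w_2)$, $s'=P(w_1'w_2')$ and $\theta=ss'/(s+s')$, define
$$c_{SS}=\frac1h{\sum}^*\frac{\theta^3}{1-\theta},\qquad 
c_{KK}=c_{SS}+\frac1h{\sum}^*ss'\log\frac1{1-\theta},$$
$$c_{SK}=c_{SS}+\frac1{2h}{\sum}^*(s+s')\Big(\log\frac1{1-\theta}-\theta\Big).$$

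**Theorem 2.**

*(a) For the uniform source, $\mathbf V_n/n=\Psi(\log n)+o(1)$, where $\Psi$ is a positive definite matrix of fluctuations. Its entries for $(S_n,K_n)$ have mean values $c_{SS},c_{SK},c_{KK}$. Also $\operatorname{Var}D_n\sim\operatorname{Var}(K_n-S_n)$.*

*(b) For every nonuniform source,*
$$\operatorname{Var}K_n\sim\operatorname{Var}D_n\sim \frac v{h^4}\,n\log^2n .$$

*(c) For every tame nonuniform source, each of $\operatorname{Var}S_n/n$, $\operatorname{Var}I_n/n$ and $\operatorname{Corr}(S_n,K_n)$ equals a fluctuation evaluated at $\log n$, plus $o(1)$. The fluctuation for the correlation takes values in $(0,1)$. In the nonlattice case,*
$$\frac{\operatorname{Var}S_n}n\to\sigma^2:=\frac v{h^4}+\frac{\mathcal J}h+c_{SS},\qquad 
\operatorname{Corr}(S_n,K_n)\to\frac{\sqrt v}{h^2\sigma}.$$

*(d) For every nonlattice source with $\beta>\pi$, we have $\operatorname{Var}S_n/n\to\infty$.*

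Almost every source is tame, and so is every source with algebraic probabilities. Case (d) nevertheless holds on a residual set. Both facts are proved in Section 7.

For fair bits the series give $c_{SS}\approx2.774$, $c_{SK}\approx6.630$ and $c_{KK}\approx17.702$. The corresponding constant for $D_n$ is about $7.216$. The table compares the two binary models.

| | Independent tries [FH] | Suffix trees |
|---|---|---|
| $\operatorname{Var}K_n$, biased | $\sim vh^{-3}n\log n$ | $\sim vh^{-4}n\log^2n$ |
| $\operatorname{Var}S_n$ | always linear | linear if tame, superlinear if $\beta>\pi$ |
| $\operatorname{Corr}(S_n,K_n)$, biased | tends to $0$ | bounded away from $0$ and $1$ if tame |
| $c_{SK}/\sqrt{c_{SS}c_{KK}}$, fair | $0.927$ | $0.946$ |

As a check, keeping only the terms with $w_1=w_1'=\emptyset$ recovers the value $0.92724$ of [FH]. For independent tries, Diophantine approximation properties of the source are known to govern error terms [FRV]. Here they govern the order of the variance.

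We do not treat Markov sources, and we leave open the order of $\operatorname{Var}S_n$ when $\beta=\pi$.

**Conventions.** Throughout, $n$ is large, $L=\log n$, and $c,C$ are positive constants. We write $x\lesssim y$ or $x=\tilde O(y)$ for $|x|\le L^Cy$. We often use that $\sum_wP(w)^{1+c}<\infty$. We also use the Efron–Stein inequality: the variance of a function of independent variables is at most half the sum, over the variables, of the mean squared change caused by resampling that variable.

## 2. A general theorem

### Patterns and tolls

A *pattern* $\omega=wA$ consists of a word $w$ and a nonempty set $A\subseteq\Sigma$. It *occurs at* $i$ if $X_i\cdots X_{i+|w|-1}=w$ and $X_{i+|w|}\in A$. This occurrence *covers* the positions $i,\dots,i+|w|$. Put
$$|\omega|=|w|+1,\qquad p(A)=\sum_{a\in A}p_a,\qquad P(\omega)=P(w)p(A),\qquad \lambda_\omega=nP(\omega).$$
Let $N_\omega$ count the occurrences starting in $[1,n]$.

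A *toll* is a family of functions $f_A:\mathbb N_0\to\mathbb R$ such that:

- $f_A(0)=f_A(1)=0$;
- $f_A$ is an affine function of slope $\alpha_A$ plus a finitely supported function $g_A$;
- $\alpha:=\sum_{A\ni a}\alpha_A$ does not depend on the letter $a$.

For $\omega=wA$ write $f_\omega=f_A$ and $g_\omega=g_A$. Define
$$F_n=\sum_\omega f_\omega(N_\omega).$$

The variables $S_n$ and $K_n$ use only $A=\Sigma$, and have $\alpha=0$ and $\alpha=1$ respectively. For $I_n$ take
$$f_\Sigma(k)=(d-1)(k-1)^+,\qquad f_{\Sigma\setminus\{a\}}(k)=-(k-1)^+\quad(a\in\Sigma).$$
Here $\alpha=0$. A word with $N_w\ge1$ contributes $\#\{a:N_w>N_{wa}\}-(d-1)$, which is the indicator that $w$ branches.

Write $\tilde f(\lambda)=\sum_kf(k)e^{-\lambda}\lambda^k/k!$. Cauchy's estimate on $|\zeta|=1/10$ gives
$$\tilde g_A^{(k)}(\lambda)=\sum_jg_A(j)\,[\zeta^j](\zeta-1)^ke^{\lambda(\zeta-1)}=O(1.1^ke^{-0.9\lambda}).\tag{1}$$
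Moreover $\tilde f_A'=\alpha_A+\tilde g_A'$, $\ \tilde f_A'(\lambda)=O(\lambda)$, and $\tilde f_A^{(k)}=\tilde g_A^{(k)}$ for $k\ge2$.

### Renewal operators

For functions $y$ on $\mathbb R$ define
$$Ty=\sum_ap_a\,y(\cdot-\eta_a),\qquad \nabla_ay=y(\cdot-\eta_a)-Ty,$$
$$Uy(x)=\sum_{k\ge0}T^ky(x)=\sum_wP(w)\,y(x+\log P(w)).$$
If $y$ is continuous and $O(e^x)$, so is $Uy$.

We use the key renewal theorem [Fe, Ch. XI] in the following form. If $y$ is continuous and $\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|y|<\infty$, then $Uy$ is bounded and
$$Uy(x)=\Pi y(x)+o(1)\qquad(x\to\infty).\tag{2}$$
Here $\Pi y=h^{-1}\int y$ in the nonlattice case, and $\Pi y(x)=\frac\tau h\sum_{k\in\mathbb Z}y(x+k\tau)$ in the lattice case.

In the lattice case the error in (2) is exponentially small when $y=O(e^{-c|x|})$. Indeed, the renewal sequence has the rational generating function $(1-\sum_a p_a\zeta^{\eta_a/\tau})^{-1}$, whose only pole in the closed unit disc is a simple pole at $1$.

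### The linear term

Put
$$u_a(x)=\sum_{A\ni a}\tilde f_A'(p(A)e^x),\qquad u=\sum_ap_au_a,\qquad H=Uu,$$
$$\psi_a=u_a+H(\cdot-\eta_a)-H=u_a-u+\nabla_aH.$$
We have $u_a=O(e^x)$, and $u_a=\alpha+O(e^{-x})$ as $x\to\infty$. The function $y=u(\cdot-\eta_a)-u$ is therefore $O(e^{-|x|})$, and telescoping gives $\Pi y=-\alpha\eta_a/h$. Since $\psi_a=u_a+Uy$, it follows that
$$|\psi_a(x)|\le C\min(1,e^x),\qquad \lim_{x\to\infty}\psi_a(x)=\alpha\,\frac{h-\eta_a}h.\tag{3}$$
The convergence is exponentially fast in the lattice case.

With $W_k=\eta_{X_{-1}}+\dots+\eta_{X_{-k}}$, define
$$\Delta=\sum_{k\ge0}\psi_{X_0}(L-W_k),\qquad \Lambda(L)=\mathbb E\Delta^2 .$$

### The repeat term

Define
$$\Xi_{AA'}(\lambda,\lambda',\nu)=\sum_{k\ge2}\frac{\nu^k}{k!}\tilde f_A^{(k)}(\lambda)\tilde f_{A'}^{(k)}(\lambda').$$
We omit the subscripts when they are clear. On the convex cone $|\nu|\le\min(\lambda,\lambda')$, (1) gives
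$$|\Xi|+|\partial_\lambda\Xi|+|\partial_{\lambda'}\Xi|\le C\nu^2e^{-(\lambda+\lambda')/4},\qquad|\partial_\nu\Xi|\le C|\nu|.\tag{4}$$

For two patterns and an overlapping offset $-|\omega'|<j<|\omega|$, let
$$\nu_j=\nu_j(\omega,\omega')=n\,\mathbb P(\omega\text{ occurs at }0,\ \omega'\text{ occurs at }j).$$
Set
$$R(n)=\sum_{\omega,\omega'}\sum_j\Xi(\lambda_\omega,\lambda_{\omega'},\nu_j).$$
A related sum over overlaps of words of equal length appears in [GW].

Let $\omega=wA$, $\omega'=w'A'$ and $\nu_j>0$. Let $z$ be the word on all commonly covered positions except the last. Then $w=w_1zw_2$ and $w'=w_1'zw_2'$, for a quadruple as in $\sum^*$. This decomposition is unique, so $R(n)=\sum_z\Theta(nP(z))$, where
$$\Theta(\lambda)={\sum}^*\sum_{A,A'}\Xi_{AA'}\big(\lambda s\,p(A),\ \lambda s'p(A'),\ \lambda P(w_1w_1')P(w_2A\cap w_2'A')\big).$$
The last factor is the probability that both patterns occur at the same given position.

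The third argument is at most $\lambda ss'$. By (4), the sum of the absolute values of the terms is at most
$$C\lambda^2\Big(\sum_{w_1,w_2}s^2e^{-c\lambda s}\Big)^2\le C\min(\lambda^2,\lambda^{1/2}),$$
where we used $e^{-cx}\le Cx^{-3/4}$. Thus $R(n)$ converges absolutely, and (2) applies to $\Theta_0(x)=e^{-x}\Theta(e^x)$:
$$R(n)/n=U\Theta_0(L)=\Pi\Theta_0(L)+o(1).\tag{5}$$

### Statement

Let $\chi_{aa'}(\lambda)=\sum_{A\supseteq\{a,a'\}}\tilde f_A''(p(A)\lambda)$. Call a toll *nondegenerate* if, for some letters $a\ne a'$ and $b$, the function
$$\kappa(\lambda)=\chi_{bb}(\lambda)+\chi_{aa'}(p_b\lambda)-\chi_{aa'}(\lambda)$$
is not identically zero. Every nonzero toll that uses only $A=\Sigma$ is nondegenerate, since then $\kappa(\lambda)=\tilde f_\Sigma''(p_b\lambda)$.

**Theorem 3.** *For every source and every toll:*

*(i) $\operatorname{Var}F_n=n\Lambda(\log n)+R(n)+O(n^{1-c})$.*

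*(ii) If the toll is nondegenerate, then $\liminf R(n)/n>0$.*

*(iii) If $\operatorname{Var}F_n\ge cn$, then the standardized $F_n$ is within Wasserstein distance $\tilde O(n^{-1/2})$ of $\mathcal N(0,1)$.*

*The bounds in (i) and (iii) are uniform on bounded subsets of any finite-dimensional space of tolls.*

## 3. Reduction to rare patterns

Let $p_*=\max_a p_a$ and $p_{\min}=\min_a p_a$. Revealing the letters from left to right shows that, for $i\ne j$,
$$\mathbb P(X_{i+t}=X_{j+t}\text{ for }0\le t<k)\le p_*^k.\tag{6}$$

Let $\ell=\lceil10L/\log(1/p_*)\rceil$, and let $\mathcal P$ be the set of patterns of length at most $\ell$. Then $|\mathcal P|=n^{O(1)}$. Call a pattern *rare* if $\lambda_\omega\le3\ell^3$, and let $\mathcal R$ be the set of rare patterns in $\mathcal P$. Put
$$F^*=\sum_{\omega\in\mathcal R}g_\omega(N_\omega).$$
This is a function of $X_1,\dots,X_{n+\ell}$. Changing one letter changes it by $O(\ell^2)$, so $\operatorname{Var}F^*\lesssim n$.

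Let $\mathcal G$ be the event that
$$\lambda_\omega/2-\ell^3\le N_\omega\le2\lambda_\omega+\ell^3\qquad\text{for all }\omega\in\mathcal P.$$
Splitting the starting positions modulo $\ell$ writes $N_\omega$ as a sum of $\ell$ binomial variables. By Chernoff's bound, a binomial variable with mean $\mu$ lies outside $[\mu/2-\ell^2,\,2\mu+\ell^2]$ with probability at most $2e^{-\ell^2}$. Hence $\mathbb P(\mathcal G^c)$ is smaller than every negative power of $n$.

**Lemma 4.** *We have $\operatorname{sd}(F_n-F^*)=O(n^{-3})$ and $\operatorname{sd}(D_n+K_n-S_n)=O(L^2)$.*

*Proof.* The patterns of length $k+1$ contribute $O(n)$ to $F_n$. They contribute nothing unless two of the $n$ suffixes agree on $k$ letters. By (6), the total contribution of $k\ge\ell$ has $L^2$ norm $O(n^2p_*^{\ell/2})=O(n^{-3})$.

The affine parts of the toll, summed over $\mathcal P$, are deterministic, because $\sum_{\mathcal P}\alpha_AN_{wA}=\alpha n\ell$. The sum of $g_\omega(N_\omega)$ over $\mathcal P\setminus\mathcal R$ is bounded by $n^{O(1)}$ and vanishes on $\mathcal G$. This proves the first claim.

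Let $N_w'$ count the occurrences of $w$ lying inside $X_1\cdots X_n$. Then
$$D_n=\binom{n+1}2-\sum_{w\ne\emptyset}(N_w'-1)^+,\qquad K_n-S_n=n-1+\sum_{w\ne\emptyset}(N_w-1)^+.$$
The contributions of length $k$ to the two sums differ by at most $k$. They are equal unless two suffixes agree on $k$ letters. So the difference of the sums has $L^2$ norm at most $\sum_kk\min(1,np_*^{k/2})=O(L^2)$. ∎

## 4. Normal approximation

The next lemma is a second-order bound of the kind introduced by Chatterjee [Ch]. See [Dö] for related martingale forms.

**Lemma 5.** *Let $F$ be a function of independent letters $X_1,\dots,X_N$, with variance $\sigma^2>0$. For $i\ne j$, let $\delta_{ij}$ be the largest absolute mixed second difference of $F$ in the coordinates $i,j$, the other coordinates being held at their random values.*

*Suppose that changing one letter changes $F$ by at most $M$, and that $\|\sum_{i\ne j}\delta_{ij}\|_2\le M$ for every $j$. Then the standardized $F$ is within Wasserstein distance*
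$$C\big(\sqrt N M^2/\sigma^2+NM^3/\sigma^3\big)$$
*of $\mathcal N(0,1)$.*

*Proof.* Assume $\mathbb EF=0$ and $\sigma=1$. By Stein's bound [Ro, §3], it suffices to estimate $\mathbb E[\varphi'(F)-F\varphi(F)]$ for functions with $|\varphi'|\le1$ and $|\varphi''|\le2$.

Let $\mathbb E_i$ integrate out $X_i$, and let $\mathcal F_i$ be generated by the letters up to position $i$. Put
$$\xi_i=F-\mathbb E_iF,\qquad\bar\xi_i=\mathbb E[\xi_i\mid\mathcal F_i],\qquad\mathcal T=\sum_i\xi_i\bar\xi_i .$$
Then $F=\sum_i\bar\xi_i$, $\ \mathbb E_i\bar\xi_i=0$, and $|\xi_i|,|\bar\xi_i|\le M$. Since $F-\xi_i$ does not depend on $X_i$,
$$\mathbb E[F\varphi(F)]=\sum_i\mathbb E\big[\bar\xi_i(\varphi(F)-\varphi(F-\xi_i))\big]=\mathbb E[\mathcal T\varphi'(F)]+O(NM^3).$$
The first equality with $\varphi(x)=x$ gives $\mathbb E\mathcal T=1$. It remains to show that $\operatorname{Var}\mathcal T\le CNM^4$.

Fix $j$. Put $\delta_{jj}=0$, $b_i=\mathbb E[\delta_{ij}\mid\mathcal F_i]$ and $b=\sum_ib_i$. For $i\ne j$, resampling $X_j$ changes $\xi_i$ by at most $\delta_{ij}$ and $\bar\xi_i$ by at most $b_i$. So it changes $\mathcal T$ by at most $2M^2+M\sum_i\delta_{ij}+Mb$. Also
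$$\mathbb Eb^2\le2\,\mathbb E\sum_ib_i\sum_{k\le i}b_k=2\,\mathbb E\sum_i\delta_{ij}\sum_{k\le i}b_k\le2M\|b\|_2 .$$
Thus the change in $\mathcal T$ has $L^2$ norm at most $5M^2$. Efron–Stein completes the proof. ∎

**Proof of Theorem 3(iii).** We apply Lemma 5 to $F^*$. Say that $\omega\in\mathcal R$ *touches* $i$ if, for some value of $X_i$, an occurrence of $\omega$ starting in $[1,n]$ covers $i$. Only $O(\ell^2)$ patterns touch a given position.

If $|i-j|\ge\ell$, no such occurrence covers both positions. Hence $\delta_{ij}=0$ unless some $\omega\in\mathcal R$ touches both.

If $\omega$ touches $i$, then $i$ is covered by an actual occurrence of a pattern obtained from $\omega$ by replacing one entry with a single letter. There are at most $d\ell$ such patterns, each of probability at most $P(\omega)/p_{\min}$. On $\mathcal G$ each has $O(\ell^3)$ occurrences, so $\omega$ touches $O(\ell^5)$ positions.

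Since always $\delta_{ij}=O(\ell^2)$, we obtain $\sum_i\delta_{ij}=O(\ell^9)$ on $\mathcal G$, and $O(n\ell^2)$ off $\mathcal G$. So Lemma 5 applies with $M=O(\ell^9)$. Lemma 4 transfers the bound to $F_n$. ∎

## 5. The variance formula

We replace the text by independent blocks and use the Hoeffding decomposition in these blocks. Its first component gives $n\Lambda$, and the remaining components give $R(n)$.

### 5.1 Independent blocks

Let $\ell_0=\lfloor L/(4\log(1/p_{\min}))\rfloor$. Every rare pattern $wA$ has $|w|\ge3\ell_0$. Fix $\varepsilon\in(0,1/10)$ so small that $B=\lfloor n^\varepsilon\rfloor$ satisfies $p_*^{\ell_0}\le B^{-2}$.

Put $m=\lfloor n/B\rfloor$, and cut $[1,mB]$ into $m$ blocks of length $B$. Let $J_\omega^t$ indicate that block $t$ contains a whole occurrence of $\omega$. Define
$$M_\omega=\sum_{t=1}^mJ_\omega^t,\qquad\pi_\omega=\mathbb EJ_\omega^1,\qquad\mu_\omega=m\pi_\omega,\qquad e_\omega=\lambda_\omega-\mu_\omega\ge0.$$

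Call an occurrence starting in $[1,n]$ *irregular* if it is not contained in a block, or if its block contains another occurrence of the same pattern. By (6), the expected number of irregular occurrences of rare patterns of length at most $2\ell$ is
$$\lesssim m+B+nBp_*^{3\ell_0}\lesssim n/B.\tag{7}$$
The difference $N_\omega-M_\omega$ is at most the number of irregular occurrences of $\omega$. Therefore
$$\sum_{\omega\text{ rare},\ |\omega|\le2\ell}e_\omega\lesssim n/B,\qquad\text{and each of these }e_\omega\text{ is }\lesssim1.\tag{8}$$

Let $F^\circ=\sum_{\mathcal R}g_\omega(M_\omega)$. Call a position *bad* if it is covered by an occurrence, starting in $[1,n]$, of some $\omega\in\mathcal R$ that has an irregular occurrence somewhere. On $\mathcal G$, each such pattern accounts for $O(\ell^4)$ bad positions. By (7), the expected number of bad positions is $\lesssim n/B$.

Suppose that $i$ is bad neither before nor after resampling $X_i$, and that the occurrence set of $\omega\in\mathcal R$ changes. In at least one of the two texts, $\omega$ has an occurrence covering $i$, and hence has no irregular occurrence. In the other text, either the same reasoning applies, or the occurrence set is a subset of the first one. So $N_\omega=M_\omega$ in both texts.

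It follows that $F^*-F^\circ$ is unchanged in this case. In every case it changes by $O(\ell^2)$. Efron–Stein gives $\operatorname{Var}(F^*-F^\circ)\lesssim n/B$. With Lemma 4 and $\operatorname{Var}F^*\lesssim n$, we get
$$\operatorname{Var}F_n=\operatorname{Var}F^\circ+\tilde O(n/\sqrt B).\tag{9}$$

### 5.2 The Hoeffding decomposition

Expand $g_\omega(M_\omega)$ as a multilinear polynomial in the variables $J_\omega^t-\pi_\omega$. Each product of $k$ distinct variables has coefficient
$$g_{\omega,k}=\sum_jg_\omega(j)\,[\zeta^j](\zeta-1)^k(1+\pi_\omega(\zeta-1))^{m-k}.$$
Put $\gamma=\gamma(\omega,\omega')=m\operatorname{Cov}(J_\omega^1,J_{\omega'}^1)$, so that $|\gamma|\le\min(\mu_\omega,\mu_{\omega'})$. Independence of the blocks gives
$$\operatorname{Var}F^\circ=\sum_{k=1}^mV_k,\qquad V_k=\binom mk m^{-k}\sum_{\omega,\omega'\in\mathcal R}g_{\omega,k}\,g_{\omega',k}\,\gamma^k.\tag{10}$$
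Each $V_k$ is the variance of the part of degree $k$, so $V_k\ge0$.

For $\omega\in\mathcal R$ we have $\pi_\omega\lesssim1/m$. On $|\zeta|=1/10$,
$$(1+\pi_\omega(\zeta-1))^{m-k}=\exp\big(\mu_\omega(\zeta-1)+O(k\pi_\omega+m\pi_\omega^2)\big).$$
Comparing with (1), we obtain, uniformly in $k\le m$,
$$|g_{\omega,k}-\tilde g_\omega^{(k)}(\mu_\omega)|\lesssim m^{-1}1.2^ke^{-0.9\mu_\omega}.\tag{11}$$

### 5.3 The first component

We have $V_1=m\operatorname{Var}(\sum_{\mathcal R}g_{\omega,1}J_\omega^1)$. Each of the following three modifications changes the standard deviation of this sum by $\tilde O(1)$.

1. **Replace $J_\omega^1$ by the number of occurrences starting in $[1,B]$.** Only $O(\ell^2)$ occurrences cross the end of the block. The rest of the error is $\tilde O(B)$. It vanishes unless the block contains a repeated word of length $3\ell_0$, which has probability at most $B^{-4}$.

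2. **Replace $g_{\omega,1}$ by $\tilde g_\omega'(\lambda_\omega)$.** By (1) and (11), the coefficient changes by $\tilde O(e_\omega+1/m)$. Grouped by starting position, the error is a sum of $B$ variables that are $\ell$-dependent. By (8), each has second moment
$$\lesssim\sum_{\mathcal R}P(\omega)(e_\omega+1/m)^2\lesssim1/B.$$

3. **Include all patterns and replace $\tilde g'$ by $\tilde f'$.** Adding $\mathcal P\setminus\mathcal R$ is negligible by (1). Replacing $\tilde g'$ by $\tilde f'$ on $\mathcal P$ then adds the constant $\alpha B\ell$. Finally, the longer patterns contribute $O(Bnp_*^\ell)$, since $\tilde f'(\lambda)=O(\lambda)$.

The resulting variable is $\sum_{i=1}^BY_i$, where
$$Y_i=\sum_{j\ge i}u_{X_j}(x_{ij}),\qquad x_{ij}=L-\eta_{X_i}-\dots-\eta_{X_{j-1}}.$$
By the definition of $H$, for $j\ge i$,
$$\mathbb E[Y_i\mid\mathcal F_j]-\mathbb E[Y_i\mid\mathcal F_{j-1}]=\psi_{X_j}(x_{ij}).$$

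Let $\Delta_j=\sum_{i\le j}\psi_{X_j}(x_{ij})$. These are stationary martingale differences, with $\Delta_0=\Delta=O(L)$ by (3). The sums $\sum_{i=1}^B(Y_i-\mathbb EY_i)$ and $\sum_{j=1}^B\Delta_j$ differ only through pairs $(i,j)$ that straddle an end of the block. By (3), their difference is at most
$$C\sum_kk\min(1,np_*^k)=O(L^2).$$
Hence $\sqrt{V_1/m}=\sqrt{B\Lambda(L)}+\tilde O(1)$, and so
$$V_1=n\Lambda(L)+\tilde O(n/\sqrt B).\tag{12}$$

### 5.4 The higher components

In this subsection, unmarked sums run over $(\omega,\omega')\in\mathcal R^2$. Put $\nu^+=\sum_j\nu_j$ and $\nu^*=\max_j\nu_j$. Only $O(\ell)$ patterns of $\mathcal P$ occur at any one position, so
$$\sum_{\omega'\in\mathcal R}\nu^+\lesssim\lambda_\omega\lesssim1,\qquad\sum_{\omega\in\mathcal R}\lambda_\omega\lesssim n.\tag{13}$$

The next lemma shows that essentially only one offset matters for each pair.

**Lemma 6.** *We have $\sum\sum_{j\ne j'}\nu_j\nu_{j'}\lesssim n/B$ and $\sum(\gamma-\nu^*)^2\lesssim n/B$.*

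*Proof.* Write $\omega=wA$ and $\omega'=w'A'$. If at offset $j$ more than $\ell_0$ letters of $w'$ lie outside $w$, then $\nu_j\le\lambda_\omega p_*^{\ell_0}\lesssim B^{-2}$. By (13), products involving such an offset contribute $\lesssim n/B^2$.

For any other nonzero product $\nu_j\nu_{j'}$, at least $|w'|-2\ell_0\ge\ell_0$ consecutive letters of $w'$ lie inside $w$ at both offsets. So $w$ contains a repeated word of length $\ell_0$. By (6), the sum of $\lambda_\omega$ over these $\omega$ is $\lesssim np_*^{\ell_0}$. Together with (13), this proves the first claim.

For the second claim, union bounds give
$$m\,\mathbb E[J_\omega^1J_{\omega'}^1]\le\nu^++B\lambda_\omega\lambda_{\omega'}/n,\qquad m\pi_\omega\pi_{\omega'}\le B\lambda_\omega\lambda_{\omega'}/n.$$
If $\nu^*>0$, superpose the two patterns at a maximizing offset. The result is a rare pattern $\omega''$ of length at most $2\ell$, with $\lambda_{\omega''}=\nu^*$. A block containing $\omega''$ contains both patterns, so $m\,\mathbb E[J_\omega^1J_{\omega'}^1]\ge\nu^*-e_{\omega''}$. Therefore
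$$|\gamma-\nu^*|\le(\nu^+-\nu^*)+B\lambda_\omega\lambda_{\omega'}/n+e_{\omega''},$$
where the last term is omitted if $\nu^*=0$. We sum the squares of the three terms.

- The first satisfies $(\nu^+-\nu^*)^2\le\sum_{j\ne j'}\nu_j\nu_{j'}$, so the first claim applies.
- The second contributes $\lesssim B^2\le n/B$, by (13).
- Each $\omega''$ arises from $\tilde O(1)$ pairs, so the third contributes $\lesssim n/B$, by (8). ∎

By (13) and Lemma 6, both $\sum(\nu^*)^2$ and $\sum\gamma^2$ are $\lesssim n$.

Insert (11) into (10), and use $k!\binom mk m^{-k}=1+O(k^2/m)$, which also holds for $k>m$. The error for one pair is
$$\lesssim\frac1m\sum_{k\ge2}\frac{k^2(1.44|\gamma|)^k}{k!}e^{-0.9(\mu_\omega+\mu_{\omega'})}\le\frac{C\gamma^2}m.$$
Thus
$$\sum_{k\ge2}V_k=\sum\Xi(\mu_\omega,\mu_{\omega'},\gamma)+\tilde O(B).$$

Next, replace $(\mu_\omega,\mu_{\omega'},\gamma)$ by $(\lambda_\omega,\lambda_{\omega'},\nu^*)$. Both points lie in the cone of (4). By symmetry in $\omega,\omega'$, the total error is at most
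$$C\sum e_\omega\big((\nu^*)^2+(\gamma-\nu^*)^2\big)+C\sum|\gamma-\nu^*|\,(|\gamma|+\nu^*).$$
The first sum is $\lesssim n/B$ by (8), (13) and Lemma 6. The second is $\lesssim n/\sqrt B$ by Cauchy–Schwarz.

Adding the terms $\Xi(\lambda_\omega,\lambda_{\omega'},\nu_j)$ for the other offsets costs at most $C\sum\sum_{j\ne j'}\nu_j\nu_{j'}\lesssim n/B$.

Finally, we add the pairs outside $\mathcal R^2$. Those in $\mathcal P^2$ are negligible by the exponential factor in (4). If one of the patterns is longer than $\ell$, then $P(zw_1w_1'w_2w_2')\le p_*^\ell$ in the decomposition of Section 2. These pairs contribute at most
$$Cn^2p_*^{\ell/2}\Big(\sum_wP(w)^{3/2}\Big)^5=O(n^{-3}).$$
We conclude that
$$\sum_{k\ge2}V_k=R(n)+\tilde O(n/\sqrt B).\tag{14}$$

Equations (9), (10), (12) and (14) prove Theorem 3(i). In Sections 3–5, the constants depend on the toll only through bounds on the supports and values of the $g_A$. This gives the stated uniformity. ∎

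Let $R_2(n)$ be defined like $R(n)$, keeping only the term $k=2$ of $\Xi$. That term also satisfies (4), so the same argument gives $V_2=R_2(n)+\tilde O(n/\sqrt B)$. Since all $V_k\ge0$,
$$R(n)\ge R_2(n)-o(n).\tag{15}$$

## 6. Nondegeneracy and the joint limit law

**Proof of Theorem 3(ii).** Let $X'$ be an independent copy of the text. Define the square-integrable variable
$$Z=\sum_\omega\tilde f_\omega''(\lambda_\omega)\,\mathbf 1\{\omega\text{ occurs at }1\text{ in both }X\text{ and }X'\}.$$
On functions of $(X_i,X_i')_{i\ge1}$, let $\mathcal K$ be the operator that shifts both texts by one letter and multiplies by $\mathbf 1\{X_1=X_1'\}$. It multiplies squared $L^2$ norms by $\rho_2=\sum_a p_a^2<1$.

Expand $\langle Z,\mathcal K^jZ\rangle$ over pairs of patterns. For $0\le j<|\omega|$, the probability attached to $(\omega,\omega')$ is $(\nu_j/n)^2$. For $j\ge|\omega|$, it is at most $P(\omega)^2P(\omega')^2\rho_2^{j-|\omega|}$. By (1), $\sum_\omega|\tilde f_\omega''(\lambda_\omega)|P(\omega)^2=O(n^{-3/4})$. Hence
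$$2R_2(n)=n^2\Big(\|Z\|^2+2\sum_{j\ge1}\langle Z,\mathcal K^jZ\rangle\Big)+O(\sqrt n).$$
With $Z^*=(1-\mathcal K)^{-1}Z$, the bracket equals
$$\|Z^*\|^2-\|\mathcal KZ^*\|^2=(1-\rho_2)\|Z^*\|^2\ge\tfrac14(1-\rho_2)\|Z\|^2.$$

For $a\ne a'$, let $Z(z,a,a')$ be the value of $Z$ when the two texts begin with $za$ and $za'$. Directly from the definitions,
$$Z(zb,a,a')-Z(z,a,a')=\kappa(nP(z)).$$
It follows that
$$n^2\|Z\|^2\ge c\sum_z(nP(z))^2\,\kappa(nP(z))^2.$$

The function $\kappa$ is entire and nonzero, so it has no zero on $[p_{\min}\lambda_0,\lambda_0]$ for some small $\lambda_0>0$. Every infinite string has a prefix $z$ with $nP(z)$ in this interval. These words therefore have total probability at least $1$, and the last sum is at least $cn$. Now apply (15). ∎

**Proof of Theorem 1.** Consider $t_1S_n+t_2K_n+t_3I_n$, with $t_3=0$ if $d=2$. The first two terms contribute
$$\big(t_1(1-p_b\lambda)+t_2(2-p_b\lambda)\big)e^{-p_b\lambda}$$
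to $\kappa$. For $I_n$ we have
$$\chi_{aa'}(\lambda)=(d-1)e^{-\lambda}-\sum_{b'\notin\{a,a'\}}e^{-(1-p_{b'})\lambda}.$$
So the function $\kappa$ of $I_n$ is a linear combination of pure exponentials, with
$$\kappa(0)=0,\qquad \kappa'(0)=(1-p_b)(1-p_a-p_{a'}).$$

Suppose the combined $\kappa$ vanishes identically. The coefficient of $\lambda e^{-p_b\lambda}$ gives $t_1+t_2=0$. The value at $0$ gives $t_1+2t_2=0$. For $d\ge3$, the derivative at $0$ then gives $t_3=0$. Thus every nonzero combination is nondegenerate.

The limit $\Pi\Theta_0(x)$ in (5) is a quadratic form in the $t_i$, and its coefficients are fluctuations. By Theorem 3(ii), it is positive definite for every $x$. In the lattice case this uses that $\log n$ accumulates at every point modulo $\tau$. By compactness, the form is uniformly positive definite. Since $\Lambda\ge0$, Theorem 3(i) gives the eigenvalue bound.

Theorem 3(iii) now applies uniformly to all unit coefficient vectors, including vectors that depend on $n$. The Cramér–Wold device gives the joint limit. Lemma 4 transfers the bound for $S_n-K_n$ to $D_n$. ∎

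## 7. Proof of Theorem 2

By (5) and Theorem 3(i), it remains to analyse $\Lambda$ and to evaluate the constants. Lemma 4 and Theorem 1 give $\operatorname{Var}D_n\sim\operatorname{Var}(K_n-S_n)$ for every source.

### 7.1 The order $n\log^2n$

We have $W_k/k\to h$ almost surely. By (3) and bounded convergence,
$$\frac\Delta L\to\alpha\,\frac{h-\eta_{X_0}}{h^2}\qquad\text{in }L^2.\tag{16}$$
Thus $\Lambda(L)/L^2\to\alpha^2v/h^4$. Both $K_n$ and $K_n-S_n$ have $\alpha=1$. This proves (b).

### 7.2 An exact formula for $\Lambda$

Put
$$G_a=U\psi_a,\qquad q_{ab}=\nabla_bG_a,\qquad Q=\sum_{a,b}p_ap_bq_{ab}^2.$$
Then $\mathbb E[\Delta\mid X_0]=G_{X_0}(L)$. Revealing $X_{-1},X_{-2},\dots$ in turn produces the further martingale differences $q_{X_0X_{-k-1}}(L-W_k)$, $k\ge0$. By orthogonality,
$$\Lambda(L)=\sum_ap_aG_a(L)^2+UQ(L).\tag{17}$$

For the size, $u_a(x)=u(x)=\exp(x-e^x)$. Its Fourier transform $\hat u(t)=\int u(x)e^{-itx}dx$ is $\Gamma(1-it)$, so $|\hat u(t)|^2=\pi t/\sinh\pi t$.

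**Lemma 7.** *Suppose the source is tame and $\alpha v=0$. Then each $G_a(x)$ is a fluctuation plus $o(1)$ as $x\to\infty$, and (2) applies to $Q$. For the size,*
$$G_a(x)=\frac{h-\eta_a}h\,\Pi u(x)+o(1),\tag{18}$$
*and in the nonlattice case $\int Q=\mathcal J$.*

*Proof in the lattice case.* By (3) and its exponential rate, $\psi_a=O(e^{-c|x|})$. So $G_a=\Pi\psi_a+O(e^{-cx})$. The operator $\nabla_b$ annihilates $\tau$-periodic functions, and hence $Q=O(e^{-c|x|})$.

For the size, $\psi_a=\nabla_aH$ and $H=\Pi u+O(e^{-cx})$. Telescoping gives $\Pi(H(\cdot-\eta_a)-H)=-(\eta_a/h)\Pi u$, which implies (18).

*Proof in the nonlattice case.* Here $v>0$, so $\alpha=0$. The identity
$$\sum_ap_a|p_a^{it}-1|^2=2\operatorname{Re}(1-\phi(t))$$
gives
$$|p_a^{it}-1|+|\phi'(t)+ih|\le C|1-\phi(t)|^{1/2}.\tag{19}$$
Since $\phi''$ is bounded, there is $c_0>0$ such that
$$|1-\phi(t_0)|\le c_0,\quad|t-t_0|\le c_0\quad\Longrightarrow\quad\operatorname{Im}\phi'(t)\le-h/2.\tag{20}$$

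Consider an interval of length $c_0$ in $[1,\infty)$. Let $|1-\phi|$ attain its minimum $\epsilon$ there at $t_0$. Then $|1-\phi(t)|\ge c(\epsilon+|t-t_0|)$ on the interval. This follows from (20) if $\epsilon\le c_0$, and is immediate otherwise. So for each $r>1$, the integral of $|1-\phi|^{-r}$ over the interval is $O(\epsilon^{1-r})$.

Choose $\vartheta$ with $\beta<2\vartheta<\pi$. Summing over intervals gives
$$\int_{|t|\ge1}\frac{e^{-\vartheta|t|}}{|1-\phi|^{3/2}}\,dt<\infty,\qquad\int_{|t|\ge1}\frac{t^2e^{-2\vartheta|t|}}{|1-\phi|^2}\,dt<\infty.\tag{21}$$

Each $\tilde g_A'(\lambda)$ is a polynomial times $e^{-\lambda}$. Hence $u_a$ is entire, and is $O(e^{-|\operatorname{Re}x|})$ in the strip $|\operatorname{Im}x|\le\vartheta$. Shifting the contour gives $\hat u_a(t)=O(e^{-\vartheta|t|})$.

The operator $\nabla_a$ has Fourier symbol $\phi_a=p_a^{it}-\phi$. Put
$$\nabla_a^0=\nabla_a-\frac{h-\eta_a}h(1-T),$$
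and let $\phi_a^0$ be its symbol. Near $0$ we have $\phi_a=O(t)$, $\phi_a^0=O(t^2)$ and $1-\phi\sim iht$. By (19), both symbols are $O(|1-\phi|^{1/2})$ everywhere. From the definitions,
$$G_a=U(u_a-u)+\frac{h-\eta_a}h\,Uu+\nabla_a^0U^2u.\tag{22}$$

We claim that $\nabla_a^0U^2u$ and $q_{ab}$ are the inverse Fourier transforms of
$$\frac{\phi_a^0\hat u}{(1-\phi)^2}\qquad\text{and}\qquad\frac{\phi_b(\hat u_a-\hat u)}{1-\phi}+\frac{\phi_a\phi_b\hat u}{(1-\phi)^2},\tag{23}$$
respectively. All three fractions are bounded on $[-1,1]$. By (21), the first is integrable. The other two lie in $L^2((1+t^2)dt)$, and so are integrable too.

To prove the claim, replace $U$ by $\sum_k\rho^kT^k$ with $\rho<1$, for which Fourier inversion is valid, and let $\rho\uparrow1$. The functions converge pointwise. The transforms are dominated because $|1-\rho\phi|\ge\rho|1-\phi|$.

By the Riemann–Lebesgue lemma, the last term of (22) tends to $0$. The other two terms converge by (2). This proves the assertions about $G_a$, including (18).

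Moreover, $q_{ab}$ and its derivative lie in $L^2$. Hence
$$\sum_j\sup_{[j,j+1]}q_{ab}^2\le C\int\big(q_{ab}^2+(q_{ab}')^2\big)<\infty,$$
and (2) applies to $Q$. For the size, Plancherel's theorem and $\sum_ap_a|\phi_a|^2=1-|\phi|^2$ give $\int Q=\mathcal J$. ∎

### 7.3 Parts (a) and (c)

By Lemma 7, (5) and (17), $\operatorname{Var}F_n/n$ is a fluctuation at $L$ plus $o(1)$ whenever the source is tame and $\alpha v=0$. Covariances follow by polarization. Positive definiteness in (a) follows from Theorem 1.

The mean value of $\Pi\Theta_0$ is $h^{-1}\int_0^\infty\Theta(\lambda)\lambda^{-2}d\lambda$. For $k\ge2$, the tolls of $S_n$ and $K_n-S_n$ have
$$\tilde f^{(k)}(\lambda)=(-1)^k(k-1-\lambda)e^{-\lambda}\qquad\text{and}\qquad\tilde f^{(k)}(\lambda)=(-1)^ke^{-\lambda},$$
respectively. For the pairs $(S,S)$, $(S,K-S)$ and $(K-S,K-S)$, the gamma integral
$$\int_0^\infty\frac{(ss'\lambda)^k}{k!}\tilde f_1^{(k)}(s\lambda)\tilde f_2^{(k)}(s'\lambda)\frac{d\lambda}{\lambda^2}$$
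equals, respectively,
$$\theta^{k+1},\qquad\frac{s'\theta^k}k,\qquad\frac{(s+s')\theta^k}{k(k-1)}.$$
Sum over $k\ge2$ and over the quadruples, and use the symmetry between $s$ and $s'$. This shows that the repeat terms for $(S_n,K_n)$ have mean values $c_{SS},c_{SK},c_{KK}$.

For the uniform source, $\psi_a=0$ for both $S_n$ and $K_n$, so only the repeat terms remain. This proves (a).

For a tame nonuniform source, (17) and (18) show that the fluctuation for $\operatorname{Var}S_n/n$ is
$$\Psi_S=\frac v{h^2}(\Pi u)^2+\Pi Q+\Pi\Theta_0.$$
Let $\Delta^S$ and $\Delta^K$ be the variables $\Delta$ of the two tolls. The first is bounded in $L^2$. Polarization of Theorem 3(i), together with (16) and (18), gives
$$\frac{\operatorname{Cov}(S_n,K_n)}n=\mathbb E[\Delta^S\Delta^K]+O(1)=\frac{vL}{h^3}\,\Pi u(L)+o(L).$$
Therefore
$$\operatorname{Corr}(S_n,K_n)=\frac{\sqrt v\;\Pi u(L)}{h\sqrt{\Psi_S(L)}}+o(1).$$
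The main term lies in $(0,1)$, because $\Pi u>0$, $\Pi Q\ge0$ and $\Pi\Theta_0>0$. In the nonlattice case, $\Pi u=1/h$, $\Pi Q=\mathcal J/h$ and $\Pi\Theta_0=c_{SS}$. This proves (c).

### 7.4 Part (d)

Choose $\beta'$ with $\pi<\beta'<\beta$. There are $t_k\to\infty$ with $|1-\phi(t_k)|\le e^{-\beta't_k}$. By (20), we can move $t_k$ by $O(e^{-\beta't_k})$ to make $\phi(t_k)$ real. Then
$$\epsilon_k:=1-\phi(t_k)\in\big(0,\,Ce^{-\beta't_k}\big].$$

Since $|\phi'|\le h$, on the interval $|t-t_k|\le\epsilon_k/(2h)$ we have
$$1-|\phi|^2\ge\epsilon_k/2,\qquad |1-\phi|\le3\epsilon_k/2.$$
This interval contributes at least $ce^{-\pi t_k}/\epsilon_k$ to $\mathcal J$, and this bound tends to infinity. So $\mathcal J=\infty$.

Suppose that $\int Q<\infty$ for the size. Then each $q_{ab}$ lies in $L^2$, and
$$(1-T)^2q_{ab}=\nabla_a\nabla_bu.$$
Taking Fourier transforms gives $\hat q_{ab}=\phi_a\phi_b\hat u/(1-\phi)^2$. Plancherel's theorem then gives $\int Q=\mathcal J$, a contradiction.

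So $\int Q=\infty$. Applying (2) to continuous compactly supported functions $y$ with $0\le y\le Q$ shows that $UQ(L)\to\infty$. By (5), (17) and Theorem 3(i), $\operatorname{Var}S_n/n\to\infty$. ∎

### 7.5 Which sources are tame

Suppose some ratio $\eta_a/\eta_b$ is irrational and not a Liouville number. By (19), for large $t$ there are positive integers $k,l=O(t)$ with
$$|l\eta_a-k\eta_b|\le C|1-\phi(t)|^{1/2}.$$
Hence $|1-\phi(t)|\ge t^{-C}$ and $\beta=0$. This covers almost every source.

It also covers every nonlattice source with algebraic probabilities. Indeed, by Baker's theorem [Ba, Ch. 3], an irrational ratio of logarithms of positive algebraic numbers is not a Liouville number.

In the other direction, lattice sources form a countable dense set. To see density, take integers $k_a$ near $N\eta_a$, solve $\sum_a e^{-\tau k_a}=1$ for $\tau$, and let $N\to\infty$. For each $j$, the set
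$$\{p:\ |1-\phi(t)|<e^{-jt}\text{ for some }t>j\}$$
is open and contains every lattice source. Intersecting these sets and removing the lattice sources leaves a residual set on which $\beta=\infty$.

## References

- [Ba] A. Baker, *Transcendental Number Theory*, Cambridge University Press, 1975.
- [BEH] A. Blumer, A. Ehrenfeucht, D. Haussler, Average sizes of suffix trees and DAWGs, *Discrete Appl. Math.* 24 (1989).
- [Ch] S. Chatterjee, A new method of normal approximation, *Ann. Probab.* 36 (2008).
- [Dö] C. Döbler, New bounds for normal approximation on product spaces with applications to monochromatic edges, random sums and an infinite de Jong CLT, arXiv:2403.14334.
- [Fa] J. Fayolle, An average-case analysis of basic parameters of the suffix tree, in *Mathematics and Computer Science III*, Birkhäuser, 2004.
- [Fe] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
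- [FH] M. Fuchs, H.-K. Hwang, Dependence between path-length and size in random digital trees, arXiv:1701.02397.
- [FHZ] M. Fuchs, H.-K. Hwang, V. Zacharovas, An analytic approach to the asymptotic variance of trie statistics and related structures, *Theoret. Comput. Sci.* 527 (2014).
- [FRV] P. Flajolet, M. Roux, B. Vallée, Digital trees and memoryless sources: from arithmetics to analysis, *Proc. AofA 2010*.
- [FW] J. Fayolle, M. D. Ward, Analysis of the average depth in a suffix tree under a Markov model, *Proc. AofA 2005*.
- [Go] A. Godbole, The expected number of distinct substrings in an alphabet string, arXiv:2609.19409.
- [GW] J. Gaither, M. D. Ward, Variance of the internal profile in suffix trees, *Proc. AofA 2016*, arXiv:1605.03390.
- [Ja] S. Janson, Central limit theorems for additive functionals and fringe trees in tries, arXiv:2003.02725.
- [JLS] S. Janson, S. Lonardi, W. Szpankowski, On average sequence complexity, *Theoret. Comput. Sci.* 326 (2004).
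- [JR] P. Jacquet, M. Régnier, Normal limiting distribution of the size of tries, in *Performance '87*, North-Holland, 1988.
- [JS94] P. Jacquet, W. Szpankowski, Autocorrelation on words and its applications: analysis of suffix trees by string-ruler approach, *J. Combin. Theory Ser. A* 66 (1994).
- [JS16] P. Jacquet, W. Szpankowski, Average size of a suffix tree for Markov sources, *Proc. AofA 2016*, arXiv:1605.02123.
- [Ro] N. Ross, Fundamentals of Stein's method, *Probab. Surv.* 8 (2011).
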